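# Boundary components of central streams in the Siegel modular variety

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the boundary components of every central stream in $\mathcal A_g$ and compute their generic Newton polygons. The answer is given by Hirzebruch–Jung continued fractions. In the unpolarized case, Higuchi showed that these polygons are adjacent to the polygon of the stream. We show that this holds in $\mathcal A_g$ for $g\le 6$ and fails for every $g\ge7$, and we determine exactly for which streams it fails. We also give a closed form of the unpolarized classification.

## 1. Introduction

We work over an algebraically closed field of characteristic $p$, with $p>2$ in the polarized case. For coprime $m,n\ge0$, write $[m,n]$ for the vector $(m+n,n)$. A Newton polygon $\xi$ is a formal sum of such *segments*, drawn in order of increasing slope. We write $\zeta\preceq\xi$ if $\zeta$ lies on or above $\xi$. A pair $\zeta\prec\xi$ is *saturated* if no polygon (no symmetric polygon, in the polarized case) lies strictly between them.

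The *central stream* $\mathcal C_\xi$ is the locus where the $p$-divisible group is Oort's minimal group $H(\xi)$. It is an Ekedahl–Oort (EO) stratum [O3]. As in [Hi1], a *boundary component* is an EO stratum of dimension $\dim\mathcal C_\xi-1$ in the closure of $\mathcal C_\xi$. Its *generic Newton polygon* is the largest Newton polygon occurring on it.

### Known results

Oort asked about the boundaries of leaves in the polarized case [O2, 6.10]. The closure relations among the central streams themselves are known [Ha1, HH]. Harashita [Ha2] and Viehmann [V] describe the generic Newton polygon of an EO stratum as a maximum over its closure.

Boundary components were studied by Higuchi, in the unpolarized case. For two segments with slopes on either side of $1/2$, he gave an algorithmic criterion for them and proved saturatedness [Hi1]. In [Hi2] he reduced the classification for arbitrary $\xi$ to that criterion by a Euclidean algorithm. His thesis [Hi3] also treats the Newton polygons for general $\xi$. I know of no corresponding classification for $\mathcal A_g$.

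### New results

Let $\beta$ be a break point of $\xi$, with the segment $B$ ending at $\beta$ and the segment $A$ starting there. Put $D=\det(B,A)>0$. The Hirzebruch–Jung chain of $\beta$ is the unique sequence of lattice vectors
$$A=v_0,v_1,\dots,v_r,v_{r+1}=B,\qquad \det(v_{i+1},v_i)=1,\quad v_{i-1}+v_{i+1}=b_iv_i,\quad b_i\ge2 .$$
Put
$$K_\beta=\prod_{i=1}^r\{0,\dots,b_i-2\},\qquad N(\beta)=\#K_\beta=\prod_{i=1}^r(b_i-1).$$
Let $\xi^\beta$ be the lower convex hull of the lattice points on or above $\xi$ other than $\beta$. Define $\xi^{\beta,\beta'}$ in the same way, omitting two break points.

**Theorem A (unpolarized case).** *The boundary components of $\mathcal C_\xi$ correspond bijectively to the pairs $(\beta,k)$ with $k\in K_\beta$. Their number is therefore $\sum_\beta N(\beta)$.*

*Explicitly, let $f$ be the function whose graph is the zigzag with edges alternately $A$ and $B$ and with a vertex at*
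$$\tfrac1D\Big(-\tfrac12B+\big(\tfrac12+\textstyle\sum_ik_i\det(B,v_i)\big)A\Big).$$
*The component $(\beta,k)$ is obtained by replacing the summand $H(A+B)[p]$ of $H(\xi)[p]$ by the group with Kraft word $(\lfloor f(n+1)\rfloor-\lfloor f(n)\rfloor)_n$. Its generic Newton polygon is $\xi^\beta$.*

The parametrization and the count are new. The last assertion recovers Higuchi's saturatedness.

The main result is the following. For symmetric $\xi$, let $\beta^*$ be the break point symmetric to $\beta$.

**Theorem B (Siegel case).** *Let $\xi$ be symmetric of height $2g$. Each boundary component of $\mathcal C_\xi\subset\mathcal A_g$ belongs to exactly one break point $\beta$ of abscissa at most $g$, as follows.*

1. *A break point of abscissa less than $g$ contributes $N(\beta)$ components. All have generic Newton polygon $\xi^{\beta,\beta^*}$.*
2. *A break point of abscissa $g$ with $r=0$ (the ordinary case) contributes one component, with generic Newton polygon $\xi^\beta$.*
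3. *A break point of abscissa $g$ with $r>0$ has $r=2c-1$ odd, and contributes $\prod_{i<c}(2b_i-3)$ components. For $1\le a\le c$, exactly $N_a$ of them have generic Newton polygon $\eta_a$. Here*
$$N_c=\prod_{i<c}(b_i-1),\qquad N_a=(b_a-2)\prod_{i<a}(b_i-1)\prod_{a<i<c}(2b_i-3)\quad(a<c).$$
*When $N_a\neq0$, the polygon $\eta_a$ is obtained from $\xi$ by replacing one copy each of $A$ and $B$ by*
$$\sum_{i=1}^r(b_i\kappa_i-\kappa_{i-1}-\kappa_{i+1})\,v_i,$$
*where $\kappa_0=\kappa_{2c}=0$, $\kappa_i=2$ for $a<i<2c-a$, and $\kappa_i=1$ otherwise. In particular $\eta_c=\xi^\beta$.*

The proof gives the Kraft words of all these components.

**Corollary C.** *Every boundary component of $\mathcal C_\xi\subset\mathcal A_g$ has generic Newton polygon saturated below $\xi$ if and only if either $1/2$ is a slope of $\xi$, or the segment $[m,n]$ of least slope greater than $1/2$ satisfies $m\equiv1\pmod{n-m}$.*

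*This holds for all $\xi$ if $g\le6$, and fails for some $\xi$ for each $g\ge7$. As $g$ varies, there are arbitrarily long chains of symmetric polygons between $\xi$ and the generic polygon of a boundary component.*

We draw EO types as periodic curves in $\mathbb R^2\setminus\mathbb Z^2$, so that Higuchi's exchanges become smoothings of crossings. Similar pictures of affine permutations appear in [GG]. Our lens criterion is an elementary form of the bigon criterion [HS], and Section 5 uses height functions in the manner of [T].

## 2. Diagrams

### Facts used

Let $G=GL_h$, or $G=GSp_{2g}$ with $h=2g$ and $d=g$. Let $\mathcal M$ be the set of bijections $w:\mathbb Z\to\mathbb Z$ with $w(i+h)=w(i)+h$ such that $\lfloor w(i)/h\rfloor-\lfloor i/h\rfloor$ is $1$ for $d$ residues $i$ and $0$ for the others. For $GSp$ we also require $w(-1-i)=h-1-w(i)$. The Weyl group $W$ of $G$ preserves the *blocks* $\{nh,\dots,nh+h-1\}$.

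Write $\ell_G$ and $\le$ for the length and Bruhat order of the extended affine Weyl group of $G$. Write $\ell$ for the number of inversions modulo $h$. A simple reflection for $GSp$ is a simple transposition or a product of two commuting ones. A word is reduced for $GSp$ if and only if it is reduced as a word in transpositions.

Each $w\in\mathcal M$ defines a Dieudonné module with basis $e_0,\dots,e_{h-1}$, where $e_{i+h}=pe_i$ and $Fe_i=e_{w(i)}$. Let $\mathrm{NP}(w)$ be its Newton polygon. The *type* of $w$ is the multiset of *codes* $(\lfloor w^n(i)/h\rfloor)_{n\in\mathbb Z}$. By Kraft's classification [K], it is equivalent to the isomorphism class of the $p$-kernel.

Call $w$ *canonical* if it is shortest in $Ww$, that is, if $w^{-1}$ is increasing on blocks. We use the following results.

* **(F1)** EO strata correspond to canonical elements $w$. They have dimension $\ell_G(w)$ and are distinguished by their types [O1, VW].
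* **(F2)** The stratum of $w'$ lies in the closure of that of $w$ if and only if some $W$-conjugate of $w'$ is $\le w$ ([V, Thm. 1.4], [VW]).
* **(F3)** For any $w$, the set $\{\mathrm{NP}(v):v\le w\}$ has a largest element $\nu_G(w)$. For canonical $w$ it is the generic Newton polygon of the stratum ([V, Cor. 1.6, 5.6], [VW]).
* **(F4)** If $w^{*n}$ is the $n$-th Demazure power, then $\ell_G(w^{*n})/n\to\langle2\rho,\nu_G(w)\rangle$, where $2\rho$ is the sum of the positive roots [He2, Thm. 0.1, Lemma 3.1].

The representatives in [V, VW] differ from ours by length-preserving conjugations by simple reflections of $W$. The proof of Lemma 2.1 shows that this does not matter.

### Strands and lenses

A *diagram* $\mathcal D$ is a $\mathbb Z^2$-invariant set of graphs of continuous piecewise linear functions $\mathbb R\to\mathbb R$, called *strands*. We require that:

* the slopes lie in $[0,1]$ and the strands avoid $\mathbb Z^2$;
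* two strands meet only in isolated points;
* there are finitely many orbits, and each strand has a nontrivial stabilizer.

The generator of this stabilizer pointing to the right is the *period* of the strand. The *code* of a strand $f$ is $(\lfloor f(n)\rfloor)_n$, and the *type* of $\mathcal D$ is the multiset of codes.

Let $\mathrm{cr}(\mathcal D)$ be the number of sign changes of $f-f'$, taken over all unordered pairs of strands and counted modulo $\mathbb Z^2$. Define $\mathrm{ess}(\mathcal D)$ in the same way from the differences of the codes, ignoring zeros. It depends only on the type, so $\mathrm{ess}(w)$ is defined for $w\in\mathcal M$.

A *lens* is the region between two strands, between two consecutive sign changes of their difference. A region is *empty* if it contains no lattice point. The difference of two strands is either periodic or tends to infinity in absolute value at both ends. Hence
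$$\mathrm{ess}(\mathcal D)\le \mathrm{cr}(\mathcal D),\ \text{ with equality if and only if no lens is empty.}\tag{2.1}$$

Suppose that no two strands meet at an integer abscissa. At $x=0$ and at $x=1$, number the strands upwards, giving the number $0$ to the lowest one above $y=0$. Following the strands from $x=0$ to $x=1$ defines $w(\mathcal D)\in\mathcal M$, of the same type as $\mathcal D$. Its Newton polygon is formed by the periods of the orbits of strands. Its inversions are the sign changes of the sequences $f(n)-f'(n)$, so $\mathrm{ess}\le\ell\le\mathrm{cr}$.

Call $w$ *taut* if $\ell(w)=\mathrm{ess}(w)$. Canonical elements are taut, because two strands that change order between $n-1$ and $n$ then lie in different blocks at $n$. The next lemma is a case of He's partial conjugation method [He1].

**Lemma 2.1.** *A taut element $w$ is $W$-conjugate to a canonical element $w_0$ with $\ell_G(w_0)=\ell_G(w)$. The sets $\{v\le w\}$ and $\{v\le w_0\}$ meet the same $W$-conjugacy classes.*

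*Proof.* If $w$ is not canonical, write $w=\sigma z>z$ with $\sigma\in W$ simple. Then
$$\ell(z\sigma)\le\ell(w)=\mathrm{ess}(w)=\mathrm{ess}(z\sigma)\le\ell(z\sigma).$$
So $z\sigma>z$, and $z\sigma$ is taut. The elements below $\sigma z$ are the $z'$ and $\sigma z'$ with $z'\le z$, and those below $z\sigma$ are the $z'$ and $z'\sigma$. We may therefore replace $w$ by $z\sigma$.

This process stops. Indeed, $\sigma$ swaps neighbours $i,i+1$ in a block with $w^{-1}(i)>w^{-1}(i+1)$. By tautness, the past code $(\lfloor w^{-n}(i)/h\rfloor)_{n\ge0}$ of $i$ is lexicographically larger than that of $i+1$. So each step lowers the number of pairs in a block whose past codes are out of order. ∎

### Exchanges

A *loop* is the $\mathbb Z^2$-orbit of a line of rational slope avoiding $\mathbb Z^2$. For a primitive vector $v$, a *$v$-strip* is an open strip between consecutive lattice lines of direction $v$. It is empty, and it contains exactly one line of each loop of direction $v$.

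A loop of direction $[m,n]$ gives the permutation $i\mapsto i+n$, which defines $H_{m,n}$. Choose one loop for each segment of $\xi$. The resulting diagram $\mathcal D$ has the type of $H(\xi)[p]$. It has no lenses, so $w=w(\mathcal D)$ is taut. Put $\ell_\xi=\ell(w)=\mathrm{cr}(\mathcal D)$.

For $GSp$ we choose $\mathcal D$ invariant under $\iota(x,y)=(x,x-y)$, which makes $w$ symplectic. Put $S=[1,1]$. The only $\iota$-invariant loop is
$$S_0=\{2y-x\in\mathbb Z+\tfrac12\}.$$
Apart from this symmetry, we take $\mathcal D$ generic. Then three lines can meet only if they belong to loops $L,S_0,\iota L$.

A *crossing* is a pair of intersecting lines; we usually identify it with their common point. An *exchange* $\mathcal P$ is the orbit of a crossing under $\mathbb Z^2$ for $GL$, and under $\langle\mathbb Z^2,\iota\rangle$ for $GSp$. Let $|\mathcal P|\in\{1,2\}$ be its number of $\mathbb Z^2$-orbits.

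The *smoothing* $\mathcal D_{\mathcal P}$ is obtained by letting the strands change lines at every crossing in $\mathcal P$. Exchanges correspond to the reflections $\theta$ with $w\theta<w$, and $w(\mathcal D_{\mathcal P})=w\theta$. Call $\mathcal P$ *good* if $\mathrm{ess}(\mathcal D_{\mathcal P})=\ell_\xi-|\mathcal P|$.

**Proposition 2.2.** *The boundary components of $\mathcal C_\xi$ are the types of the $\mathcal D_{\mathcal P}$ with $\mathcal P$ good. For both groups, the generic Newton polygon of such a component is $\nu_{GL}(w(\mathcal D_{\mathcal P}))$.*

*Proof.* The first assertion extends [Hi1, Lemma 2.7]. The element $w\theta$ arises by deleting one letter from a reduced word for $w$, and this letter consists of $|\mathcal P|$ transpositions. Thus $\ell(w\theta)\le\ell_\xi-|\mathcal P|$, with equality if and only if $\ell_G(w\theta)=\ell_G(w)-1$. If $\mathcal P$ is good, then equality holds and $w\theta$ is taut. By Lemma 2.1 and (F1)–(F3), it gives a boundary component with generic polygon $\nu_G(w\theta)$.

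Conversely, let $w'$ be the canonical element of a boundary component. By (F2) and Lemma 2.1, $v=uw'u^{-1}<w$ for some $u\in W$. Now
$$\ell_G(v)\ge\ell_G(uw')-\ell_G(u)=\ell_G(w')=\ell_G(w)-1 .$$
So equality holds and $v=w\theta$ for a reflection $\theta$. Both products in $vu=uw'$ are length-additive for $\ell_G$, hence for $\ell$. Therefore $\mathrm{ess}(v)=\ell(w')=\ell(v)=\ell_\xi-|\mathcal P|$.

It remains to prove $\nu_{GSp}(v)=\nu_{GL}(v)$ for symplectic $v$. The polygon $\nu_{GL}(v)$ is symmetric, by its uniqueness. The Demazure powers $v^{*n}$ are the same in both groups. Let $\mu_n$ be the Hodge polygon of $v^{*n}$. If $v'\le v$ in $GL_h$, then $v'^n\le v^{*n}$. So Mazur's inequality gives
$$\nu_{GSp}(v)\preceq\nu_{GL}(v)\preceq\mu_n/n .$$
For the symplectic $\rho$ we have $\langle2\rho,\mu_n\rangle=\ell_{GSp}(v^{*n})+O(1)$. By (F4), the first two polygons have the same pairing with $2\rho$, so they are equal. ∎

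## 3. Two loops

Consider two loops, of directions $A$ and $B$ as in Section 1. Write $\Lambda$ for the lattice, and use the coordinates
$$s(z)=\det(z,A),\qquad t(z)=\det(B,z).$$
Then $A=(0,D)$ points north and $B=(D,0)$ points east.

Sliding the two loops within their strips changes neither the types of their smoothings nor which lenses are empty. So we take their lines to be $s\in\mathbb Z+\frac12$ and $t\in\mathbb Z+\frac12$. Every integral row and column contains points of $\Lambda$, spaced by $D$.

Write $P\lhd Q$ if $s(P)<s(Q)$ and $t(P)>t(Q)$. For crossings $P\lhd Q$, the open rectangle with north-west corner $P$ and south-east corner $Q$ is a *box*. It is a box *of $\mathcal P$* if $P,Q\in\mathcal P$. Both sides of an empty box are shorter than $D$.

**Lemma 3.1.** *Let $\mathcal P$ consist of one or two $\Lambda$-orbits of crossings. The smoothing at $\mathcal P$ has an empty lens if and only if $\mathcal P$ has an empty box.*

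*Proof.* From the left end of a lens, one strand runs north and the other east. Their first turning points span a box inside the lens.

Conversely, take a minimal empty box $P\lhd Q$ of $\mathcal P$. By minimality, the interiors of its sides contain no point of $\mathcal P$. Each of its other two corners is on a common line with $P$, and with $Q$, at distance less than $D$. So these corners are not in $\mathcal P$, and the box is a lens. ∎

Write $v_i=(s_i,t_i)$. Then $0=s_0<s_1=1<\dots<s_{r+1}=D$ and $D=t_0>\dots>t_r=1>t_{r+1}=0$. Summing the recurrence gives, for $0\le j\le r$,
$$s_{j+1}-s_j=1+\sum_{i\le j}(b_i-2)s_i,\qquad t_j-t_{j+1}=1+\sum_{i>j}(b_i-2)t_i. \tag{3.1}$$

Put $\lambda_j=v_{j+1}-v_j$, so that $0\lhd\lambda_j$. For $1\le j\le r$ put
$$\varphi_j(z)=\det(z,v_j)=\big(t_js(z)-s_jt(z)\big)/D .$$
This function is strictly increasing for $\lhd$. On $\Lambda$ it is integral, with kernel $\mathbb Zv_j$, and $\varphi_j(\lambda_{j-1})=\varphi_j(\lambda_j)=1$. The $v_j$-strips are the sets $n<\varphi_j<n+1$.

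For $k\in K_\beta$ and $0\le j\le r$, put $\bar k_i=b_i-2-k_i$ and
$$P_j(k)=\Big(-\tfrac12-\sum_{i\le j}k_is_i,\ \ \tfrac12+\sum_{i>j}k_it_i\Big).$$
Then $P_j(k)=P_{j-1}(k)-k_jv_j$, and (3.1) gives $P_j(k)+\lambda_j=-P_j(\bar k)$. So the $P_j(k)$ lie in a single orbit $\mathcal P(k)$, and $-\mathcal P(k)=\mathcal P(\bar k)$. Moreover
$$-1+\frac{s_j+t_j}{2D}\le\varphi_j(P_{j-1}(k))=\varphi_j(P_j(k))\le-\frac{s_j+t_j}{2D}.\tag{3.2}$$

**Proposition 3.2.**

(a) *An orbit without an empty box equals $\mathcal P(k)$ for a unique $k\in K_\beta$.*

(b) *If $P\in\mathcal P(k)$ and $Q\in\mathcal P(k')$ span an empty box, then $P$ and $Q$ lie in one $v_j$-strip for some $1\le j\le r$.*

(c) *The set $\mathcal P(k)\cup\mathcal P(k')$ has no empty box if and only if the nonzero entries of $k-k'$ are $\pm1$ and alternate in sign. In particular, $\mathcal P(k)$ has no empty box.*

*Proof.* (a) For each $j$, the boxes $P\lhd P+\lambda_j$ are nonempty. So the orbit contains a point $P_j$ with $P_j\lhd0\lhd P_j+\lambda_j$. Both $\varphi_j(P_{j-1})$ and $\varphi_j(P_j)$ lie in $(-1,0)$, so they are equal. Hence $P_j=P_{j-1}-k_jv_j$ with $k_j\in\mathbb Z$. Comparing $s$-coordinates gives
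$$-s_j\le s_{j-1}-s_j<k_js_j<s_{j+1}-s_j\le(b_j-1)s_j ,$$
so $k\in K_\beta$. Also $s(P_0)=-\frac12$ and $t(P_r)=\frac12$, so $P_j=P_j(k)$.

For uniqueness, $P_r(k)$ is the only point of its orbit with $t=\frac12$ and $-D<s<0$. It determines $k$, because $\sum_{i<j}k_is_i<s_j$ by (3.1).

(b) Say $P\lhd Q$. We move two lattice points $z,z'$ in phases $j=1,\dots,r$, one step of one point at a time. In phase $j$ they run through
$$z=P-P_{j-1}(k)+lv_j\quad(0\le l\le k_j),\qquad z'=Q+P_{j-1}(\bar k')-l'v_j\quad(0\le l'\le\bar k'_j).$$
Throughout, $P\lhd z$ and $z'\lhd Q$. Put $\mu=z'-z$. At the start $s(\mu)\ge0$, and at the end $t(\mu)\le0$. These two inequalities never hold together, since the box is empty.

So at some step $\mu\mapsto\mu-v_j$ the $s$-coordinate becomes negative. Just before this step, $0\le s(\mu)<s_j$ and $t(\mu)>0$. Since phase $j$ contains a step, $b_j\ge3$. Hence $s_{j+1}>2s_j$, and
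$$D=s_{j+1}t_j-s_jt_{j+1}>s_jt_j .$$
Thus $\varphi_j(\mu)<1$. As $\mu\notin\mathbb Zv_j$, we get $\varphi_j(\mu)\le-1$. By (3.2),
$$\varphi_j(z)-1<\varphi_j(P)<\varphi_j(Q)<\varphi_j(z')+1\le\varphi_j(z).$$

(c) Put $\delta=k-k'$. A box contained in a strip is empty. By (b) and (3.2), there is an empty box from $\mathcal P(k)$ to $\mathcal P(k')$ if and only if $P_{j-1}(k)\lhd P_{j-1}(k')+nv_j$ for some $j$ and some $n\in\mathbb Z$. This means
$$\sum_{i<j}\delta_is_i+ns_j>0,\qquad(\delta_j-n)t_j+\sum_{i>j}\delta_it_i>0 .$$
By (3.1), the first sum has the sign of the last nonzero term of $(\delta_1,\dots,\delta_{j-1},n)$. The second has the sign of the first nonzero term of $(\delta_j-n,\delta_{j+1},\dots,\delta_r)$.

So such $j,n$ exist exactly when $\delta$ has an entry at least $2$, or two positive entries separated only by zeros. Apply this to all ordered pairs from $\{k,k'\}$. ∎

### The symmetric case

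Suppose the two loops are exchanged by $\iota$. Then $\iota$ swaps $s$ and $t$, and $\iota v_i=v_{r+1-i}$. If $r$ is even, then $v_{r/2}=[m,n]$ satisfies $n^2-m^2=1$. This forces $v_{r/2}=[0,1]=A$ and $r=0$.

Assume $r>0$. Then $r=2c-1$ and $v_c=S$. Also $v_{c-1}=[m,m+1]$ for some $m$, so $b_c=2m+1$ is odd. The formula for $P_j(k)$ gives
$$\iota\mathcal P(k)=\mathcal P(k^*),\qquad k^*_i=\bar k_{2c-i}.$$
The vector $\delta=k-k^*$ has entries $\delta_i=k_i+k_{2c-i}-(b_i-2)$. It is symmetric, and $\delta_c$ is odd.

By Proposition 3.2, the exchanges without empty boxes are the sets $\mathcal P(k)\cup\mathcal P(k^*)$ for which the nonzero entries of $\delta$ are alternating signs. Swapping $k$ and $k^*$ if necessary, normalize $\delta_c=1$. This fixes $k_c$.

Now choose $(k_i,k_{2c-i})$ successively for $i=c-1,\dots,1$. There are $b_i-1$ choices with $\delta_i=0$, and $b_i-2$ choices with $\delta_i$ equal to the one permitted sign. This proves:

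**Lemma 3.3.** *In the symmetric case with $r>0$, there are $\prod_{i<c}(2b_i-3)$ exchanges without empty boxes. For exactly $N_a$ of them, the first nonzero entry of $\delta$ has index $a$.* ∎

**Lemma 3.4.** *Distinct orbits $\mathcal P(k)$ give smoothings of distinct types. So do distinct exchanges in Lemma 3.3.*

*Proof.* For a single orbit, the strands are staircases whose steps all have length $E=D$. In the case of Lemma 3.3, put
$$e=\Big|\sum\delta_is_i\Big|=\Big|\sum\delta_it_i\Big| .$$
There are then two orbits of staircases, with steps $e$ and $E=D-e$. If $j$ is the last index with $\delta_j\ne0$, then $b_j\ge3$ and $0<e\le s_j$. Hence $e\le s_r$ and $e<D/2$.

We claim that an empty box as in Proposition 3.2(b), of width $u$ and height $u'$, has $u+u'<E$. By (3.2),
$$ut_j+u's_j\le D-s_j-t_j .$$
This proves the claim if $E=D$, or if $s_j,t_j\ge2$. Otherwise we are in the symmetric case and $\{s_j,t_j\}=\{1,s_r\}$. Then $u+u'\le D-2s_r<E$.

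Next, when no lens is empty, a strand has the same stabilizer as its code. Otherwise it has a different translate with the same code. The difference of the two is periodic of mean zero, so they bound an empty lens.

Suppose now that two of our exchanges give the same type. A staircase $f$ of step $E$ from the first has the same code as a staircase $f'$ from the second. Their periods agree, so $f'=f+\tau$ with $s(\tau),t(\tau)\in\mathbb Z$. We may assume $s(\tau)\ge t(\tau)$.

Relative to a north-west corner of $f$, the south-east corners of $f'$ are the points $(u,-u')$ with
$$u+u'=E+s(\tau)-t(\tau),\qquad u\equiv s(\tau)\pmod E.$$
Choose $1\le u\le E$. Unless $f=f'$, we have $u'>0$. The resulting box lies between $f'$ and $f$, so it is empty, contrary to the claim. Thus $f=f'$, and the exchanges coincide. ∎

## 4. The classification

We return to the full diagram $\mathcal D$. Let $\mathcal P$ be generated by a crossing $P$ of loops $L$ and $L'$.

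A third line through a smoothed crossing still crosses both strands there, unless its slope lies between those of the two smoothed lines. In that case it crosses neither. Hence
$$\mathrm{cr}(\mathcal D_{\mathcal P})\le\ell_\xi-|\mathcal P|,$$
with equality if the slopes of $L$ and $L'$ are adjacent in $\xi$. By (2.1), an empty lens shows that $\mathcal P$ is not good.

**Lemma 4.1.** *Suppose $\mathcal P$ is good.*

(i) *No slope of $\xi$ lies strictly between those of $L$ and $L'$.*

(ii) *For $GSp$: if these two slopes have sum $1$, then $L'=\iota L$.*

(iii) *For $GSp$: if $L'=S_0$, then $S_0$ is the only loop of slope $1/2$.*

*Proof.* (i) Let $M$ be a loop of intermediate slope. If $M$ takes part in $\mathcal P$, we may assume $M=\iota L$, with partner $M'=\iota L'$. Then $M'\ne L$, since $M\neq L'$. Also $M'\ne L'$, since otherwise $L'$ has slope $1/2$ and $\iota L$ is not intermediate.

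We can therefore slide $M$, and $M'$ if present, within their strips without changing the type of the smoothing. Symmetry need not be kept. Keep $M'$ away from $P$, and let $M$ pass very close to $P$ but not through it. The small triangle bounded by $L,L',M$ is an empty lens.

(ii) Let $L$ be the steeper loop, and suppose $\iota L'\ne L$. Take lines $l$ of $L$ and $l'$ of $\iota L'$ in the same strip. The two pairs of loops play the same role, so we may assume that $l'$ is above $l$.

One strand crosses $l'$ along $L'$, turns onto $l$ at a point of $\mathcal P$, and follows $l$ for a full period. The strand it crossed follows $l'$ for less than a period, turns onto $\iota L$, and crosses $l$. These two strands bound a lens inside the strip.

(iii) We may assume that $L$ has slope greater than $1/2$. If there are further loops of slope $1/2$, then by symmetry one of them has a line $l$ below $P$ in the $S$-strip of $P$. The strand arriving at $P$ along $L$ crosses $l$, follows $S_0$, and crosses $l$ again along $\iota L$. This gives a lens inside the strip. ∎

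**Lemma 4.2.** *Let $L$ have slope greater than $1/2$, and let $P$ be a crossing of $L$ and $S_0$. Smooth $L\cup S_0\cup\iota L$ at the orbits of $P$ and $\iota P$. The result has an empty lens if and only if the orbit of $P$ in $L\cup S_0$ has an empty box. Distinct orbits of $P$ give distinct types.*

*Proof.* Call $2y-x$ the *level* of a point, and measure lengths by $x$. Lattice points lie on the integer levels, spaced by $2$. On each line of $S_0$, the orbits of $P$ and $\iota P$ alternate, at distance $1$.

So each strand is a wave. It ascends by $D$ levels along $L$, is flat for length $1$, descends by $D$ levels along $\iota L$, and is flat again. Since the level changes at rate at most $1$, we have:

(∗) After ascending through a level at least $\frac12$ below its top, a wave stays above that level for length at least $2$. Before ascending through a level at least $\frac12$ above its bottom, it has been below that level for length at least $2$.

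Consider a box of width less than $2$. Let $f$ be the wave ascending to its upper left corner, and $f'$ the wave ascending from its lower right corner. By (∗), the part of the box from its lowest to its highest integer level lies below $f$ and above $f'$. Call this part the *core* of the box. It contains all lattice points of the box.

*Suppose a box is empty.* Its width is less than $2$ and its height is less than $D$. So the ascent of $f$ starts below the bottom level of $f'$, and the ascent of $f'$ ends above the top level of $f$. Thus $f-f'$ changes sign on the left side and on the right side of the box. Between these places, the region above $f'$ and below $f$ lies in the box. It contains an empty lens.

*Suppose no box is empty.* Let $U$ be a bounded component of the region above a wave $f'$ and below a wave $f$. We show that $U$ is not empty.

Within a closed $S$-strip, the arcs of waves are straight segments, caps or cups. Two of these meet at most once: a straight arc has extreme slope, two caps or two cups have monotone difference, and a cap and a cup share at most one point of $S_0$. Hence $U$ meets an integer level. Let $J$ be a component of this intersection.

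If $J$ has length at least $2$, it contains a lattice point. Otherwise, by (∗), its ends lie on different waves. After applying $\iota$ if necessary, its left end lies on an ascent of $f$ and its right end on an ascent of $f'$. The top of the first ascent and the bottom of the second span a box of width less than $2$. Its core contains $J$, so it lies in $U$. It also contains a lattice point.

*Distinctness.* Suppose that waves from two such smoothings have the same code. By (∗), they have the same top level, and each has an ascent crossing some integer level between the same two consecutive lattice points. These two ascents are at distance less than $2$.

If the ascents differ, the parallelogram between them contains a lattice point, since it spans a full period of $L$. By (∗), this point separates the two waves, which is impossible. So the ascents agree, and the orbits of $P$ agree. ∎

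**Enumeration of the components.** Assume conditions (i)–(iii) of Lemma 4.1. Then $L,L'$ have the directions $A,B$ of a break point $\beta$, and $\mathcal P$ is good if and only if no lens is empty.

Two strands whose ranges of slopes lie on opposite sides of a common value have monotone difference, so they bound no lens. This removes the unsmoothed loops from consideration. Three cases remain.

* **$G=GL$, or the loops $L,L',\iota L,\iota L'$ are distinct.** Lenses arise only within the smoothing of $L\cup L'$ or within its mirror image. By Lemmas 3.1 and 3.4 and Proposition 3.2, the good exchanges give exactly $N(\beta)$ types, indexed by $K_\beta$. The choice among parallel loops does not affect these types.
* **$G=GSp$, and one of $L,L'$ is $S_0$, the only loop of slope $1/2$.** Lemma 4.2 and Proposition 3.2 again give $N(\beta)$ types.
* **$G=GSp$ and $L'=\iota L$.** Here $\beta$ has abscissa $g$. There is one type if $r=0$. Otherwise Lemmas 3.1, 3.3 and 3.4 give $\prod_{i<c}(2b_i-3)$ types.

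For $GSp$, the break points $\beta$ and $\beta^*$ give the same exchanges. Apart from this, different break points give different types, because the generic Newton polygons computed below differ. The vertex in Theorem A is $P_0(k)$. So Theorems A and B follow once those polygons are computed.

## 5. Generic Newton polygons

Let $\mathcal P$ be good, and let $\nu$ be the generic Newton polygon of its component. By specialization, $\nu\preceq\xi$.

Proposition 2.2 lets us compute in $GL_h$. So we move the lines slightly, until no three meet. The crossings remaining in $\mathcal D_{\mathcal P}$ spell a reduced word for $w(\mathcal D_{\mathcal P})$. By the subword property, $\nu$ is the largest Newton polygon of a further smoothing of $\mathcal D_{\mathcal P}$.

### Height functions

For a polygon $\eta$ with segments $z_i$, put $Z(\eta)=\sum_i\{\alpha z_i:0\le\alpha\le1\}$. This convex set has lower boundary $\eta$, and $\zeta\preceq\eta$ if and only if $Z(\zeta)\subset Z(\eta)$.

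A *height function of class* $\gamma\in\mathbb Z^2$ is an integer function $\Phi$ on the faces of the line arrangement such that:

* $\Phi(F+\lambda)=\Phi(F)+\det(\gamma,\lambda)$ for $\lambda\in\mathbb Z^2$;
* $\Phi$ increases by $0$ or $1$ when an edge is crossed upwards;
* $\Phi$ agrees on the left and right faces at every point of $\mathcal P$.

Given a union of orbits of strands in a further smoothing, counting these strands gives a height function. Its class is the sum of their periods. Conversely, given $\Phi$, smooth all crossings at which its left and right values agree. The edges across which $\Phi$ jumps then form a union of strands. Therefore
$$Z(\nu)\text{ is the convex hull of the classes of height functions.}\tag{5.1}$$

Consider walks on the faces. Crossing an edge upwards costs $1$. Crossing an edge downwards costs $0$, as does passing between the left and right faces at a point of $\mathcal P$. A height function of class $\gamma$ exists if and only if
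$$\text{every walk from a face }F\text{ to }F+\lambda\text{ costs at least }\det(\gamma,\lambda).\tag{5.2}$$
Necessity is clear. For sufficiency, fix a face $F_0$. Let $\Phi(F)$ be the minimum of $\det(\gamma,\lambda)+\text{cost}$, over all $\lambda$ and all walks from $F_0+\lambda$ to $F$. This is finite by (5.2), and it has the three required properties.

It suffices to check (5.2) for walks that are simple cycles modulo $\mathbb Z^2$. Apart from trivial back-and-forth walks, these pass through each orbit of $\mathcal P$ at most once.

### The upper bound

Write $P<Q$ if both coordinates $s,t$ increase. Let $P_0<\dots<P_m=P_0+\lambda$ be points of $\mathcal P$ on $L\cap L'$, with $m\geq1$.

The polygonal path through them crosses upwards exactly the lines whose slope is at most that of $B$. The directions of these loops sum to $\beta$. One unit of cost is saved at each vertex, so one period of the path is a walk of cost $\det(\beta,\lambda)-m$. By (5.1) and (5.2),
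$$\det(\lambda,\gamma-\beta)\ge m\qquad\text{for all }\gamma\in Z(\nu).\tag{5.3}$$
Taking $m=1$ and $\lambda=A+B$ shows that $\beta\notin Z(\nu)$. For $GSp$ we get $\beta^*\notin Z(\nu)$ in the same way.

### Theorem A and Theorem B(1), (2)

If $|\mathcal P|=1$, read $\beta^*=\beta$. List the loops $L_1,L_2,\dots$ by increasing slope, so that each smoothed pair is consecutive. Let $\gamma_0=0,\gamma_1,\gamma_2,\dots$ be the partial sums of their directions. These are all the lattice points on $\xi$.

Let $\gamma\ne\beta,\beta^*$ be a lattice point in the convex hull of $\xi$. We can write $\gamma=\sum\omega_j\gamma_j$ as a convex combination in which $\{\beta,\beta^*\}$ has total weight less than $1$. This is automatic unless $\gamma$ lies between $\beta$ and $\beta^*$. In that case, either $\gamma$ is one of the $\gamma_j$, or it is an interior point and all weights can be taken positive.

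Put $\alpha_i=\sum_{j\ge i}\omega_j\in[0,1]$. Let $\Phi_0$ be a real function on the faces that increases by $\alpha_i$ when $L_i$ is crossed upwards. Then $\Phi_0(F+\lambda)=\Phi_0(F)+\det(\gamma,\lambda)$.

Crossing an edge costs at least the increase of $\Phi_0$. Passing through a smoothed crossing of $L_i$ and $L_{i+1}$ increases $\Phi_0$ by at most $\omega_i$. So every simple cycle costs more than $\det(\gamma,\lambda)-1$. Since costs are integers, (5.2) holds.

Thus $\gamma\in Z(\nu)$ for all such $\gamma$. Together with the upper bound, this gives $\nu=\xi^{\beta,\beta^*}$.

### Theorem B(3)

Let $\mathcal P=\mathcal P(k)\cup\mathcal P(k^*)$. Let $a$ be the first index with $\delta_a\ne0$, so that $b_a\ge3$.

**Lemma 5.1.** *Let $1\le i\le r$. There are $P\in\mathcal P(k)$ and $Q\in\mathcal P(k^*)$ with $P<Q<P+v_i$ if and only if $a<i<2c-a$.*

*Proof.* The differences $Q-P$ form one coset of $\Lambda$. It contains all the vectors
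$$\Delta_j=P_j(k^*)-P_j(k)=\Big(\sum_{l\le j}\delta_ls_l,\ -\sum_{l>j}\delta_lt_l\Big).$$
We ask whether this coset meets the rectangle $0<z<v_i$. By the symmetry $z\mapsto v_i-z$, we may equally use its negative.

Let $a<i<2c-a$. The $s_l$ increase, the $t_l$ decrease, and the nonzero $\delta_l$ are alternating signs. So the coordinates of $\Delta_i$ are nonzero, have the same sign, and have absolute values less than $s_i$ and $t_i$. Thus $\Delta_i$ or $-\Delta_i$ lies in the rectangle.

Let $i\le a$. Then $\pm\Delta_{i-1}=(0,T)$, where $0<T\le t_a<t_{i-1}-t_i$ by (3.1). A point of the rectangle in this coset would give $\mu\in\Lambda$ with
$$0<s(\mu)<s_i,\qquad t_i-t_{i-1}<t(\mu)<t_i .$$
Write $\mu=nv_{i-1}+n'v_i$. The bounds on $s(\mu)$ force either $-n<n'\le0$ or $0<n'\le-n$. In the first case $t(\mu)\ge t_{i-1}$, and in the second $t(\mu)\le t_i-t_{i-1}$. Both are impossible.

The case $i\ge2c-a$ follows by applying $\iota$. ∎

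By (5.3) and Lemma 5.1,
$$Z(\nu)\subset\{\gamma\in Z(\xi):\det(v_i,\gamma-\beta)\ge\kappa_i\text{ for }0\le i\le r+1\}.\tag{5.4}$$
For $0\le i\le r$, let $q_i$ be the lattice point at which equality holds for both $i$ and $i+1$. Then $q_0=\beta+A$, $q_r=\beta-B$, and
$$q_{i-1}-q_i=(b_i\kappa_i-\kappa_{i-1}-\kappa_{i+1})v_i .$$
These coefficients are nonnegative, since $b_a=b_{2c-a}\ge3$. So the lower boundary of the right side of (5.4) is $\eta_a$, and $\nu\preceq\eta_a$.

For the reverse inequality, we show that all vertices of $\eta_a$ lie in $Z(\nu)$. The lattice points of $\xi$ other than $\beta$ do, by the preceding subsection with all weight on a single $\gamma_j$. It remains to treat $\gamma=q_i$.

Write $\gamma=\beta-B+\gamma'$, where $\gamma'=\alpha A+\alpha'B$. Then $0\le\alpha\le\alpha'\le1$ and $\alpha'-\alpha<1$. It suffices to find a height function of class $\gamma'$ for the two loops $L,L'$ alone. We can then add the functions counting the lines of the other loops of slope at most that of $B$.

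For two loops, the faces are unit squares. Steps west and north cost $1$. Steps east and south cost $0$, as do the diagonal steps through $\mathcal P$. Compare these costs with
$$\det(\gamma',\cdot)=-\alpha s+\alpha't .$$
Only a north-east step can cost less than the increase of this function, and it falls short by $\alpha'-\alpha<1$. So a simple cycle violating (5.2) has two north-east steps, one through each orbit.

Such a cycle has no west or south step. Indeed, that step together with one north-east step would have the same displacement and cost as a north or east step. The total shortfall would then be less than $1$.

The cycle therefore gives $P<Q<P+\lambda$ with $P\in\mathcal P(k)$ and $Q\in\mathcal P(k^*)$, and it costs $t(\lambda)-2$. The violation of (5.2) reads
$$\det(\lambda,\gamma-\beta)\le1 .$$
Write $\lambda=nv_j+n'v_{j+1}$ with integers $n,n'\ge0$. Since $\gamma$ satisfies the inequalities in (5.4), we get $n\kappa_j+n'\kappa_{j+1}\le1$. As $s(\lambda),t(\lambda)\ge2$, this excludes $j=0$ and $j=r$. So $\lambda=v_l$ for some $l$ with $\kappa_l=1$, contradicting Lemma 5.1.

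Hence $\nu=\eta_a$. With Lemma 3.3, this completes the proofs of Theorems A and B. ∎

## 6. Failure of saturatedness

*Proof of Corollary C.* The pairs $\xi^{\beta,\beta^*}\prec\xi$ are saturated, since only one symmetric set $\{\beta,\beta^*\}$ of lattice points is removed. For $a<c$ with $N_a\ne0$, we have strict inequalities $\eta_a\prec\eta_c\prec\xi$.

So saturatedness fails exactly when there is a break point of abscissa $g$ with $b_a\ge3$ for some $a<c$. A break point of abscissa $g$ exists exactly when $1/2$ is not a slope.

Write $A=[m,n]$. The condition $b_1=\dots=b_{c-1}=2$ says that $A=v_0,\dots,v_c=S$ is an arithmetic progression. Equivalently, $A-S$ is divisible by $\det(S,A)=n-m$. This is the condition $m\equiv1\pmod{n-m}$, which also holds in the ordinary case.

Its failure requires $n-m\ge3$ and $m\ge2$, hence $g\ge7$. For each $g\ge7$ it fails for
$$\xi=[2,5]+[5,2]+(g-7)\big([0,1]+[1,0]\big).$$

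Finally, let $\xi=[3j-1,3j+2]+[3j+2,3j-1]$ with $j\ge1$. Then $(b_1,b_2,b_3)=(3,2j+1,3)$, and
$$\eta_2=2[j,j+1]+(2j-1)S+2[j+1,j],\qquad \eta_1=[j,j+1]+4jS+[j+1,j].$$
One passes from $\eta_2$ to $\eta_1$ by removing the $2j$ lattice points of the middle edge. Removing them in symmetric pairs, from the outside in, gives a chain of length $j+1$ from $\xi$ to $\eta_1$. ∎

**Example.** The stream of $[2,5]+[5,2]$ in $\mathcal A_7$ has dimension $12$. It has three boundary components, each of dimension $11$.

| $k$ | Cyclic Kraft words | Generic Newton polygon |
|---|---|---|
| $(0,1,1)$ | $01,\ 000110111001$ | $2[1,2]+[1,1]+2[2,1]$ |
| $(1,1,0)$ | $01,\ 000100111011$ | $2[1,2]+[1,1]+2[2,1]$ |
| $(0,1,0)$ | $0011,\ 0001011101$ | $[1,2]+4[1,1]+[2,1]$ |

The last component has elementary sequence $(0,1,1,1,2,3,3)$. Its closure contains no central stream $\mathcal C_\zeta$ with $\zeta\prec\xi$ saturated. So the polarized analogue of the main theorem of [Hi1] fails, even for two segments with slopes on either side of $1/2$.
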